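# A Single Ebit Improves Optimal Block Codes on the Binary Symmetric and Erasure Channels

Claude

*Autonomous unpublished manuscript*

## Abstract

This paper shows that entanglement shared by the sender and the receiver lowers the minimal decoding error probability of the binary symmetric channel and of the binary erasure channel. For each channel and each rate $R$ below capacity, one entangled pair of qubits reduces this probability by a constant factor, for all large block lengths $n$ and all code sizes $3\le M\le 2^{nR}$. For two messages, no amount of entanglement helps. The comparison is with the best unassisted code, whose error exponent is not even known at low rates. We first derive a non-asymptotic bound which converts certain ties of the maximum-likelihood decoder into a gain. We then prove that these ties carry a constant fraction of the error probability of every optimal code.

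## I. Introduction

Shared entanglement does not increase the capacity of a classical memoryless channel [3]. Matthews [11] showed that the meta-converse of Polyanskiy, Poor and Verdú [12] is exactly the performance of codes assisted by non-signaling correlations. Hence entanglement also leaves unchanged the channel dispersion and the error exponent above the critical rate. Barman and Fawzi [2] proved that it multiplies the probability of correct decoding by at most $e/(e-1)$.

Entanglement can nevertheless help. Cubitt et al. [5] and Leung et al. [10] constructed channels for which it increases the zero-error code size and the zero-error capacity. Prevedel et al. [13] gave a channel with four inputs and six outputs over which one entangled pair of qubits (an *ebit*) improves the transmission of one bit. Hemenway et al. [9] characterized the optimal assisted transmission of one bit, and named larger message sets as a next step. More recently, Yao and Jafar [15] found capacity gains for channels with causal state information, while Dhingra and Kulkarni [6] ruled out any gain for matched source-channel pairs.

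The channels in [5], [10] and [13] were designed to exhibit an advantage. To our knowledge, it has remained open whether entanglement is of any use for block coding over the binary symmetric channel (BSC) or the binary erasure channel (BEC). The difficulty is that an assisted scheme has to beat the *optimal* unassisted code, which is unknown. The meta-converse cannot serve as the benchmark, since assisted codes obey it too.

In this work, we answer the question for both channels and at all rates below capacity. We start from an arbitrary optimal code and use one ebit in one of its positions. A rotation of the sender's measurement by an angle $\theta$ costs an amount of order $\theta^2$, but gains an amount of order $\theta$ on certain decoder ties. Most of the work is to show that an optimal code cannot avoid these ties. This is delicate for the BSC, where two codewords at an odd distance are never tied.

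Section II introduces assisted codes and reviews the known limits on their performance. Section III derives the one-ebit bound, and Section IV studies ties in optimal codes. Section V combines the two into the main result (Theorem 5.1) and gives an example. Section VI summarizes the paper. Two technical proofs are deferred to the appendices.

## II. Assisted Codes and Known Limits on Their Performance

### A. Channels and Codes

The channel is either a BSC with crossover probability $p\in(0,\frac12)$ or a BEC with erasure probability $\delta\in(0,1)$. Its capacity in bits is $C$, and $W(y|x)$ denotes the transition probability of a block. We set
$$
\beta\triangleq 1-2p \ \text{ for the BSC},\qquad \beta\triangleq 1-\delta \ \text{ for the BEC}.
$$
For the BSC, we also write $r\triangleq\frac{p}{1-p}$ and $w_j\triangleq p^j(1-p)^{n-j}$.

An unassisted code is a list $\mathcal C=(x_1,\dots,x_M)$ of words in $\{0,1\}^n$, and the messages are equally likely. Let $P_{\rm e}(\mathcal C)$ be its error probability under maximum-likelihood (ML) decoding. It is convenient to work with
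$$
Z(\mathcal C)\triangleq M P_{\rm e}(\mathcal C)=\sum_y\Big(\sum_m W(y|x_m)-\max_m W(y|x_m)\Big). \tag{1}
$$
The minimum of $P_{\rm e}(\mathcal C)$ is denoted by $P_{\rm e}(n,M)$, and a code which attains it is called *optimal*. Shared randomness does not lower this minimum.

In a *one-ebit code*, the encoder and the decoder each hold one qubit of the state $|\Phi\rangle=(|00\rangle+|11\rangle)/\sqrt2$. The encoder applies a measurement which depends on the message, and selects the channel input from the message and the outcome. The decoder applies a measurement which depends on the channel output, and then declares a message. The infimum of the average error probability over these codes is denoted by $P_{\rm e}^{(1)}(n,M)$.

### B. The Meta-Converse for Assisted Codes

The following result is not needed for our proofs, but it shows what can be expected.

*Theorem 2.1 (Converse for Assisted Codes):* [11, Section III]. For every non-negative function $\tau$ on the output sequences, every entanglement-assisted code with $M$ messages has average error probability at least
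$$
\min_x\sum_y\Big(\min\{\tau(y),W(y|x)\}-\frac{\tau(y)}{M}\Big). \tag{2}
$$

*Remark 2.1:* Let $M=2$. For the BSC take $\tau\equiv w_{\lfloor n/2\rfloor}$. For the BEC take $\tau=\delta^n$ on the fully erased output and $\tau=0$ elsewhere. In both cases (2) equals the error probability of the repetition code, so entanglement is useless for two messages.

*Remark 2.2:* With the best $\tau$, (2) yields the sphere-packing bound. At a fixed rate strictly between the critical rate and capacity, random coding is within a constant factor of this bound for both channels [7], [1]. At these rates, unlimited entanglement can therefore gain at most a constant factor.

## III. A One-Ebit Bound for Arbitrary Codes

### A. Concordant and Discordant Ties

Fix a code $\mathcal C$ with $M\ge2$ and a position $i$. Let $z$ be the channel output in the other $n-1$ positions, and let $\lambda_m(z)$ be its probability under message $m$. Define
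$$
\lambda(z)\triangleq\max_m\lambda_m(z),\qquad T(z)\triangleq\{m:\lambda_m(z)=\lambda(z)\}.
$$
Only sequences with $\lambda(z)>0$ are considered.

*Definition 3.1:* Let $|T(z)|\ge2$. The sequence $z$ is a *concordant tie* if all the codewords indexed by $T(z)$ have the same bit in position $i$, and a *discordant tie* otherwise. The sums of $\lambda(z)$ over the concordant and the discordant ties are denoted by $A_i$ and $B_i$, respectively.

Consider the contribution of $z$ to $\sum_y\max_mW(y|x_m)=M-Z(\mathcal C)$, summed over the output in position $i$. For $m\notin T(z)$, we have $\lambda_m(z)\le r\lambda(z)$ on the BSC and $\lambda_m(z)=0$ on the BEC. Such a message therefore never raises the maximum, and the contribution equals
$$
\begin{cases}(1+\beta)\lambda(z) & \text{if } z \text{ is a discordant tie},\\ \lambda(z) & \text{otherwise.}\end{cases} \tag{3}
$$
Any two messages of $T(z)$ contribute at least $(1-\beta)\lambda(z)$ to (1). Hence
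$$
A_i+B_i\le \frac{Z(\mathcal C)}{1-\beta}. \tag{4}
$$
By (3), position $i$ is of no use to the decoder at a concordant tie. We now use the ebit to change this.

### B. Derivation of the Bound

The construction adapts the idea of Prevedel et al. [13], in which the outcome of a message-dependent measurement is sent through the channel. A related geometric description of assisted decoding appears in [9].

For a unit vector $u=(u_1,u_2)\in\mathbb R^2$, let $O(u)\triangleq u_1\sigma_x+u_2\sigma_z$, where $\sigma_x$ and $\sigma_z$ are the Pauli matrices. This observable has outcomes $\pm1$, and
$$
\langle\Phi|O(u)\otimes O(v)|\Phi\rangle=u\cdot v .
$$
Assign a unit vector $u_m$ to each message. To send $m$, the encoder measures $O(u_m)$ and obtains $a\in\{\pm1\}$. It transmits $x_m$ with the bit in position $i$ replaced by $(1-a)/2$. Let $b\in\{+1,0,-1\}$ represent the output in this position, where $0$ stands for an erasure. Then $\mathbb E[b\,|\,a]=\beta a$, and the law of $z$ is still $\lambda_m$.

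If $|T(z)|=1$, the decoder declares the message in $T(z)$. Otherwise it selects two messages $m,m'\in T(z)$ by a fixed rule, with different bits in position $i$ whenever this is possible. If $u_m=u_{m'}$, it declares $m$. If not, it measures $O(v)$ with
$$
v=\frac{u_m-u_{m'}}{\|u_m-u_{m'}\|}
$$
and obtains $t\in\{\pm1\}$. It declares $m$ if $bt>0$, declares $m'$ if $bt<0$, and tosses a fair coin if $b=0$.

Given $z$, the decision is correct with probability $\frac12(1+\beta u_m\cdot v)$ under $m$, and with probability $\frac12(1-\beta u_{m'}\cdot v)$ under $m'$. The contribution of a tie $z$ to $M$ times the probability of correct decoding is therefore
$$
\lambda(z)\Big(1+\frac\beta2\|u_m-u_{m'}\|\Big). \tag{5}
$$

Let $\theta\in[0,\frac\pi2]$, let $\xi_1,\dots,\xi_M$ be independent uniform signs, and choose
$$
u_m=\big(\xi_m\sin\theta,\ (-1)^{x_{m,i}}\cos\theta\big).
$$
At a concordant tie, the mean of $\frac12\|u_m-u_{m'}\|$ over the signs is $\frac12\sin\theta$. At a discordant tie, this quantity is at least $\cos\theta$. Comparing (5) with (3), some choice of signs gives
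$$
Z(\mathcal C)-MP_{\rm e}^{(1)}(n,M)\ \ge\ \beta\Big(\frac{A_i}{2}\sin\theta-B_i(1-\cos\theta)\Big).
$$
If $A_i>0$, the maximum of the right-hand side over $\theta$ is
$$
\beta\Big(\sqrt{A_i^2/4+B_i^2}-B_i\Big)\ \ge\ \frac{\beta A_i^2}{2A_i+8B_i}.
$$
Together with (4), this proves the following theorem.

*Theorem 3.1 (One-Ebit Bound):* For every code $\mathcal C$ of length $n$ with $M\ge2$ messages, and every position $i$,
$$
P_{\rm e}^{(1)}(n,M)\le P_{\rm e}(\mathcal C)\left[1-\frac{\beta(1-\beta)}{8}\Big(\frac{A_i}{Z(\mathcal C)}\Big)^2\right].
$$

## IV. Concordant Ties in Optimal Codes

Throughout this section, $0<R<C$ is fixed, $\mathcal C$ is an optimal code with $3\le M\le2^{nR}$, and $Z\triangleq Z(\mathcal C)$. All constants depend only on the channel and on $R$, and $n$ is assumed to be large. Our aim is to find a position for which $A_i/Z$ is bounded away from zero.

### A. Basic Properties of Optimal Codes

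Let $e\in\{0,1\}^n$ indicate the flipped or erased positions. Its entries are independent Bernoulli variables with parameter $q=p$ or $q=\delta$. Let $\mathcal E_m$ be the set of patterns $e$ for which, when $m$ is sent, some other message is at least as likely as $m$. This event is increasing in $e$. A position $i$ is *pivotal* for $\mathcal E_m$ if changing $e_i$ changes whether the event occurs.

*Lemma 4.1:* There exist positive constants $\gamma$, $c_0$ and $\eta_0$ with the following properties.

1. Any two codewords of $\mathcal C$ are at Hamming distance at least $\gamma n$.
2. $\sum_m\sum_i\Pr\{i\text{ is pivotal for }\mathcal E_m\}\ge c_0\,nZ$.
3. For the BSC, $M\Pr\{|e|\ge(\frac12-\eta_0)n\}=o(Z)$. For the BEC, $M\Pr\{|e|\ge(1-\eta_0)n\}=o(Z)$. Both estimates are uniform in $M$.

*Proof:* See Appendix A. ∎

### B. The Binary Erasure Channel

A set $S$ of unerased positions has probability $w(S)=(1-\delta)^{|S|}\delta^{n-|S|}$. Partition the messages according to the restrictions of their codewords to $S$. Let $\mathcal P_S$ be the collection of the classes with at least two members. Then
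$$
Z=\sum_Sw(S)\sum_{L\in\mathcal P_S}(|L|-1),\qquad \delta\sum_iA_i=\sum_Sw(S)\sum_{L\in\mathcal P_S}k(S,L), \tag{6}
$$
where $k(S,L)$ is the number of positions outside $S$ in which all the members of $L$ agree.

*Proposition 4.1:* For the BEC, there exists $\alpha>0$ such that $\max_iA_i\ge\alpha Z$ for all large $n$.

*Proof:* We first show that there are many classes. Put $N\triangleq\sum_Sw(S)|\mathcal P_S|$, so that $N\le Z$. An erased position is pivotal for $\mathcal E_m$ exactly when $m$ lies in a class of $\mathcal P_S$ and revealing the position leaves $m$ alone. This holds for at most two members of each class. Being pivotal is independent of being erased, so Lemma 4.1(2) gives $2nN\ge\delta c_0nZ$. By Lemma 4.1(3), the sets with $|S|<\eta_0n$ contribute $o(Z)$ to $N$. Hence
$$
\sum_Sw(S)\,|S|\,|\mathcal P_S|\ge\tfrac14\eta_0\delta c_0\,nZ. \tag{7}
$$

Next, we erase one more position. For $L'\in\mathcal P_{S'}$, let $U(S',L')$ be the set of positions $j\notin S'$ in which at least two members of $L'$ agree. Map a triple $(S,L,j)$ with $L\in\mathcal P_S$ and $j\in S$ to $(S',L',j)$, where $S'=S\setminus\{j\}$ and $L'\in\mathcal P_{S'}$ contains $L$. This map is at most two-to-one, $j\in U(S',L')$, and $w(S')=\frac{\delta}{1-\delta}w(S)$. By (7), there is a constant $c_1>0$ with
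$$
\sum_{S'}w(S')\sum_{L'\in\mathcal P_{S'}}|U(S',L')|\ge c_1nZ .
$$
Let $K=\lceil2/c_1\rceil$. By (6), the classes with more than $K$ members contribute at most $nZ/K$ to this sum. The classes with at most $K$ members therefore contribute at least $c_1nZ/2$.

Consider such a class $L'$, and write $U=U(S',L')$. The columns of the code take at most $2^K$ different values on $L'$. So there are at least $2^{-K}|U|^2-|U|$ ordered pairs $(j,i)$ of distinct positions of $U$ whose columns coincide on $L'$. For each of these pairs, revealing $j$ leaves a class $L\subseteq L'$ with at least two members, and all of them agree in position $i$. A given triple $(S'\cup\{j\},L,i)$ arises from at most $n$ choices of $j$. By (6), the Cauchy–Schwarz inequality and $N\le Z$,
$$
\delta\sum_iA_i\ \ge\ \frac{1-\delta}{\delta n}\Big(2^{-K}\frac{(c_1nZ/2)^2}{Z}-nZ\Big).
$$
For large $n$, the right-hand side is at least a positive constant times $nZ$. ∎

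### C. The Binary Symmetric Channel

*Proposition 4.2:* For the BSC, there exists $\alpha>0$ such that $\max_iA_i\ge\alpha Z$ for all large $n$.

The rest of this section proves the proposition by contradiction. Assume that there is a sequence of optimal codes with $n\to\infty$ and
$$
\max_iA_i=o(Z). \tag{8}
$$
We show that the decision boundaries of these codes essentially involve only isolated pairs of codewords of opposite parity. We then use this structure to construct a better unassisted code.

*1) Notation and Counting Rules:* For $y\in\{0,1\}^n$, let $D(y)\le D_2(y)\le D_3(y)$ be the three smallest distances from $y$ to the codewords. The *depth* of a codeword is its distance from $y$ minus $D(y)$, and $N_\ell(y)$ is the number of codewords of depth at most $\ell$. We call $y$ *tied* if $D_2(y)=D(y)$. A codeword is *right* in position $i$ if it agrees there with $y$, and *wrong* otherwise. The word obtained by flipping $y_i$ is denoted by $y^i$.

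For a set $E$ of output sequences, define
$$
\mu(E)\triangleq\frac1Z\sum_{y\in E}w_{D(y)}.
$$
A sequence of sets is *negligible* if $\mu(E)\to0$. We use the following four facts.

**(F1)** By (1), $\sum_yw_{D(y)}(N_\ell(y)-1)\le r^{-\ell}Z$. In particular, $\mu\{N_\ell>K\}\le r^{-\ell}/K$ for every integer $K\ge1$.

**(F2)** Suppose that each $y\in E$ has at least $\eta n$ positions $i$ with $y^i\in E'$. Then $\mu(E)\le\mu(E')/(r\eta)$. Indeed, a flip changes $D$ by at most one, and every word has $n$ neighbors.

**(F3)** The set $\{D\ge(\frac12-\eta_0)n\}$ is negligible. This follows from Lemma 4.1(3).

**(F4)** $\mu\{1\le D_2-D\le2\}\ge(1-p)c_0$. To see this, suppose that $i$ is pivotal for $\mathcal E_m$ and $e_i=0$. Then $x_m$ is the unique nearest codeword to $x_m+e$, and another codeword has depth at most two. This event has probability $(1-p)\Pr\{i\text{ is pivotal for }\mathcal E_m\}$. Summing over $m$ and $i$ and applying Lemma 4.1(2) gives the claim.

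The *pattern* of a position for a tuple of codewords records which of them are right there. Flipping the position turns its pattern $v$ into the complementary pattern $\bar v$. The next lemma uses this symmetry.

*Lemma 4.2 (Complementary Patterns):* For each $y$, let $\mathcal F(y)$ be a family of ordered $s$-tuples of distinct codewords of depth at most one, where $s\in\{2,3\}$. Let $E_v(\eta)$ be the set of $y$ for which some tuple in $\mathcal F(y)$ has pattern $v$ in at least $\eta n$ positions. If $E_{\bar v}(\eta')$ is negligible for every $\eta'>0$, then $E_v(\eta)$ is negligible for every $\eta>0$.

*Proof:* For each $y\in E\triangleq E_v(\eta)\setminus E_{\bar v}(\eta')$, choose a tuple as in the definition of $E_v(\eta)$. Consider the at least $\eta n$ words $y'=y^i$ obtained by flipping a position of pattern $v$. At $y'$, the members of the tuple have depth at most three. Position $i$ now has pattern $\bar v$, and at most $\eta'n+1$ positions have this pattern.

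A given $y'$ with $2\le N_3(y')\le K$ is therefore obtained at most $K^3(\eta'n+1)$ times. Any other $y'$ which is obtained has $N_3(y')>K$, and is obtained at most $n$ times. By (F1),
$$
\mu(E)\le\frac{1}{r^4\eta}\Big(K^3\Big(\eta'+\frac1n\Big)+\frac1K\Big).
$$
Let $n\to\infty$, then $\eta'\to0$, and then $K\to\infty$. ∎

*2) The Codewords Near an Output Sequence:* We first exclude all ties.

*Lemma 4.3:* The set of tied sequences is negligible.

*Proof:* Suppose that two nearest codewords of $y$ are both wrong in position $i$, and let $z$ be $y$ with this position deleted. Then $T(z)$ indexes exactly the nearest codewords which are wrong in position $i$. So $z$ is a concordant tie, $\lambda(z)=w_{D(y)}/p$, and $(z,i)$ determines $y$. By (8), the sum of $w_{D(y)}$ over all such pairs $(y,i)$ is $o(nZ)$.

Hence, for every $\eta'>0$, the set of $y$ with two nearest codewords that are both wrong in at least $\eta'n$ positions is negligible. By Lemma 4.2, the same holds with "right" in place of "wrong". Two nearest codewords are both right in at least $n-2D(y)$ positions, so (F3) completes the proof. ∎

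Let $y$ have a unique nearest codeword $x$. For another codeword $x'$, define
$$
P(x')\triangleq\{i: x\text{ right},\ x'\text{ wrong}\},\qquad Q(x')\triangleq\{i: x\text{ wrong},\ x'\text{ right}\}.
$$
The depth of $x'$ is $|P(x')|-|Q(x')|$, and Lemma 4.1(1) gives $|P(x')|\ge\gamma n/2$. A codeword of depth one is called a *rival*.

*Lemma 4.4:* For every $\eta>0$, outside a negligible set, any two rivals $x'$ and $x''$ satisfy
$$
|P(x')\cap P(x'')|<\eta n,\qquad |Q(x')\cap Q(x'')|<\eta n .
$$
Outside a negligible set, there are at most $s_0\triangleq\lceil4/\gamma\rceil$ rivals.

*Proof:* If $i\in P(x')\cap P(x'')$, then $x'$ and $x''$ are both nearest codewords of $y^i$. The first inequality follows from (F2) and Lemma 4.3. The second follows from the first by Lemma 4.2, applied to the triples $(x,x',x'')$. Finally, if $\eta$ is small, a set of $n$ positions cannot contain $s_0+1$ subsets of size at least $\gamma n/2$ whose pairwise intersections are smaller than $\eta n$. ∎

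*Lemma 4.5:* Along a subsequence, the set of $y$ with a unique nearest codeword and at least two rivals is negligible.

*Proof:* See Appendix B. ∎

We continue along this subsequence.

*Lemma 4.6:* The following set is negligible:
$$
\mathcal B\triangleq\{D_3\le D+3\}\cup\{D_2=D\}\cup\{D_2=D+2\}.
$$

*Proof:* Suppose that $D_2(y)=D(y)+2$, and let $x'$ have depth two. Then $y^i$ is tied for every $i\in P(x')$. By (F2) and Lemma 4.3, the second and third sets in $\mathcal B$ are negligible.

For the first set, let $\Delta\triangleq D_2+D_3-2D$ be the sum of the three smallest depths. We prove by induction on $h$ that $\{\Delta\le h\}$ is negligible. This set is empty for $h<0$. By Lemmas 4.3 and 4.5, it suffices to consider words $y$ with a unique nearest codeword $x$ and at most one rival.

Let $x'$ and $x''$ be the second and third nearest codewords, with depths $h'\ge1$ and $h''\ge2$. Flip a position $i\in P(x'')$. The distance to $x$ becomes $D(y)+1$, and no codeword other than $x'$ can become closer than that. There are two cases.

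- If $x'$ is not closer than $x$ to $y^i$, the new depths of $x,x',x''$ are $0$, at most $h'$, and $h''-2$.
- If $x'$ is closer, then $h'=1$, and the new depths are $1$, $0$ and $h''-1$.

In both cases $\Delta(y^i)\le\Delta(y)-1$. Since $|P(x'')|\ge\gamma n/2$, (F2) completes the induction. The first set in $\mathcal B$ is contained in $\{\Delta\le6\}$. ∎

*3) Construction of a Better Code:* Define
$$
\mathcal R\triangleq\big\{y:\ D_2=D+1,\ \ D_3\ge D+4,\ \ D<(\tfrac12-\eta_0)n\big\}.
$$
By (F3), (F4) and Lemma 4.6,
$$
\liminf\mu(\mathcal R)\ge(1-p)c_0>0. \tag{9}
$$
For distinct positions $i$ and $k$, form the code $\mathcal C^{ik}$ by overwriting both of these bits of each codeword with the parity of its original Hamming weight. We compare $\mathcal C^{ik}$ with $\mathcal C$.

Let $z$ now denote the output in the other $n-2$ positions, and let $\lambda(z)$ be its largest likelihood. Let $G_z(\cdot)$ be the sum of $\max_mW(y|x_m)$ over the four extensions $y$ of $z$. For either code, $\lambda(z)\le G_z\le4\lambda(z)$, and $\sum_zG_z=M-Z(\cdot)$.

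Call a message *active* if its distance from $z$ in these $n-2$ positions exceeds the minimum by at most one. An inactive message has likelihood at most $r^2\lambda(z)(1-p)^2=p^2\lambda(z)$ at each extension. A message of minimal distance has at least this likelihood. So $G_z$ depends only on the active messages, which are the same for the two codes. We distinguish three cases.

*a) One active message.* Then $G_z=\lambda(z)$ for both codes.

*b) Exactly two active messages, of opposite parity.* In $\mathcal C^{ik}$ these messages differ in both positions. A position in which two codewords agree is of no use for distinguishing between them, so $G_z(\mathcal C^{ik})\ge G_z(\mathcal C)$.

If the two codewords of $\mathcal C$ agree in both positions and their distances from $z$ differ by one, there is a strict gain. In this case $G_z(\mathcal C)=\lambda(z)$, whereas
$$
G_z(\mathcal C^{ik})=\lambda(z)\big[(1-p)^2+2p(1-p)+r(1-p)^2\big]=\lambda(z)\big[1+p(1-2p)\big]. \tag{10}
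$$

*c) All other $z$.* Extend $z$ by two zeros to a word $y$. The active codewords of $\mathcal C$ have depth at most three at $y$. Either at least three codewords have depth at most three, or the two nearest codewords are the active ones and have the same parity. In both cases $y\in\mathcal B$. Since $\lambda(z)\le w_{D(y)}/p^2$, the total loss from these $z$ is at most $4p^{-2}Z\mu(\mathcal B)$.

Now let $y\in\mathcal R$. Its two nearest codewords have opposite parity, and they are both right in at least $\eta_0n$ positions. Suppose that $i$ and $k$ are among these positions. Deleting them gives a sequence $z$ to which (10) applies, with $\lambda(z)\ge w_{D(y)}$. For fixed $i$ and $k$, different words $y$ give different sequences $z$. Averaging over a uniformly chosen pair of positions, we get for large $n$
$$
\mathbb E\big[Z(\mathcal C)-Z(\mathcal C^{ik})\big]\ \ge\ Z\Big(\tfrac12\,p(1-2p)\,\eta_0^2\,\mu(\mathcal R)-4p^{-2}\mu(\mathcal B)\Big).
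$$
By (9) and Lemma 4.6, the right-hand side is eventually positive. This contradicts the optimality of $\mathcal C$, and proves Proposition 4.2. ∎

## V. The Advantage of One Ebit over Optimal Codes

Apply Theorem 3.1 to an optimal code, in the position supplied by Proposition 4.1 or 4.2. With $c=\beta(1-\beta)\alpha^2/8$, this gives the main result.

*Theorem 5.1 (Entanglement Improves Optimal Codes):* Consider a BSC with $0<p<\frac12$ or a BEC with $0<\delta<1$, and let $0<R<C$. There exist $c>0$ and $n_0$, depending only on the channel and on $R$, such that
$$
P_{\rm e}^{(1)}(n,M)\le(1-c)\,P_{\rm e}(n,M)
$$
for all $n\ge n_0$ and all $3\le M\le2^{nR}$.

*Remark 5.1:* By Remark 2.1, the condition $M\ge3$ is necessary. By Remark 2.2, the order of the improvement is the best possible between the critical rate and capacity, even with unlimited entanglement.

*Remark 5.2:* The constant $c$ has not been optimized. For the BEC it can be read off from the proof. For the BSC the proof is by contradiction, and we give no numerical value.

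*Remark 5.3:* Chang et al. [4] showed that, for any code with distinct codewords on the BSC, ties raise the error probability by a factor at most linear in $n$. Proposition 4.2 is a statement in the opposite direction for optimal codes. Both extensions of a concordant tie are tied, so the transmitted codeword is one of several nearest codewords with probability at least $\alpha P_{\rm e}(n,M)$.

*Example 5.1 (Three Messages over the BEC):* If a code with three messages has $n'$ non-constant columns, its pairwise distances sum to $2n'$, and
$$
Z=\delta^{d_{12}}+\delta^{d_{13}}+\delta^{d_{23}}-\delta^{n'}\ge3\delta^{2n'/3}-\delta^{n'}.
$$
The right-hand side decreases with $n'$. For $n=3\ell$, an optimal code therefore separates each message from the other two in $\ell$ positions, and has $Z=3\delta^{2\ell}-\delta^{3\ell}$.

In a position $i$ which separates the third message,
$$
A_i=\delta^{2\ell}(1-\delta^{\ell-1}),\qquad B_i=2\delta^{2\ell-1}-\delta^{3\ell-1}.
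$$
Use (5) with $u_1=(\sin\theta,\cos\theta)$, $u_2=(-\sin\theta,\cos\theta)$ and $u_3=(0,-1)$. As $\ell\to\infty$, the relative reduction of the error probability tends to
$$
\frac{1-\delta}{3}\Big(\sin\theta-\frac2\delta\Big(1-\cos\frac\theta2\Big)\Big).
$$
For $\delta=\frac12$ and $\theta=\frac\pi4$, this is about $6.7\%$.

## VI. Summary

This paper shows that one ebit lowers the minimal error probability of the BSC and the BEC by a constant factor. The result holds for all large block lengths and for every code size from three messages up to any fixed rate below capacity. The assisted scheme changes a single position of an optimal code, and its gain comes from the ties which this position could not resolve.

The proof needs no description of the optimal code. It uses only that the code cannot be improved by replacing one codeword or, for the BSC, by overwriting two positions with a parity bit.

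The best constant is not determined here. The regime of a fixed error probability, where the rate approaches capacity, is not covered. Neither are channels without exact ties, such as the Gaussian channel, to which the first-order gain of Section III does not apply.

## Appendices

### Appendix A: Proof of Lemma 4.1

*a) Replacing one codeword:* Fix $m$, and let $\Lambda(y)\triangleq\max_{m'\ne m}W(y|x_{m'})$. By (1), deleting $x_m$ lowers $Z$ by
$$
g_m\triangleq\sum_y\min\{W(y|x_m),\Lambda(y)\}.
$$
Since $\mathcal C$ is optimal, $g_m$ is at most the mean of the same expression when $x_m$ is replaced by a uniformly random word $X$.

We bound this mean by the threshold argument of Shannon [14]. Let $Y$ be the output for the input $X$, let $V$ be its law, and put $\rho=2^{n(R+C)/2}$. Markov's inequality gives $\Pr\{W(y|X)>\rho V(y)\}\le1/\rho$ for every $y$, and $\sum_y\Lambda(y)\le M$. Hence
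$$
g_m\le\Pr\{W(Y|X)\le\rho V(Y)\}+\frac M\rho\le e^{-\kappa n} \tag{A.1}
$$
for some $\kappa>0$ and all large $n$. The last step is Chernoff's bound, since $\log_2\frac{W(Y|X)}{V(Y)}$ is a sum of $n$ bounded i.i.d. terms with mean $C$.

Two codewords at distance $d$ satisfy
$$
\sum_y\min\{W(y|x_m),W(y|x_{m'})\}\ge(1-\beta)^d,
$$
because a minimum of products is at least the product of the minima. The left-hand side is at most $g_m$. So (A.1) gives the first claim with $\gamma=\kappa/\ln\frac1{1-\beta}$.

*b) Pivotal positions:* We use two facts about an increasing event $\mathcal E$ of finitely many Bernoulli$(q)$ variables, with probability $f(q)\in(0,1)$.

- Russo's formula states that $f'(q)=\sum_i\Pr\{i\text{ is pivotal for }\mathcal E\}$ [8, Section 2.4].
- The function $\ln f(q)/\ln q$ is non-increasing in $q$ [8, Theorem 2.38].

Together they give
$$
\sum_i\Pr\{i\text{ is pivotal for }\mathcal E\}\ge\frac{f(q)\ln(1/f(q))}{q\ln(1/q)}.
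$$
Now $0<\Pr(\mathcal E_m)\le g_m\le e^{-\kappa n}$. Also $\sum_m\Pr(\mathcal E_m)\ge Z$, since an ML error under message $m$ implies $\mathcal E_m$. The second claim follows with $c_0=\kappa/(q\ln\frac1q)$.

*c) Very noisy blocks:* Among any three binary words, two are at distance at most $2n/3$. We can therefore find $\lfloor M/3\rfloor\ge M/5$ disjoint pairs of messages at distance at most $2n/3$. By (1), $Z$ is at least the sum over these pairs of $\sum_y\min\{W(y|x_m),W(y|x_{m'})\}$.

Let $\zeta=\delta$ for the BEC and $\zeta=2\sqrt{p(1-p)}$ for the BSC. For a pair at distance $d$, the last sum equals $\zeta^d$ on the BEC. On the BSC it is at least
$$
\binom{d}{\lceil d/2\rceil}p^{\lceil d/2\rceil}(1-p)^{\lfloor d/2\rfloor}\ge\frac{p\,\zeta^d}{d+1}.
$$
In both cases,
$$
\frac ZM\ge\frac{q\,\zeta^{2n/3}}{5(n+1)}.
$$
The Chernoff exponents of the two probabilities in the third claim tend to $\ln\frac1\zeta$ as $\eta_0\to0$. For small $\eta_0$ they exceed $\frac23\ln\frac1\zeta$, which proves the claim. ∎

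### Appendix B: Proof of Lemma 4.5

Let $y$ have a unique nearest codeword $x$. For a rival $x'$, let $F(x')$ be the set of positions where $x$ and $x'$ are both right, and let $H(x')$ be the set where both are wrong. We derive two inequalities between the sizes of such sets. The first comes from moving $y$ toward the codewords, and the second from moving it away.

*a) Moving toward a pair:* Put
$$
\psi(y,x')\triangleq|H(x')|-r|F(x')|.
$$
We claim that, for every $\eta>0$, outside a negligible set,
$$
\psi(y,x')<\eta n\quad\text{for every rival }x'. \tag{B.1}
$$
Give the pair $(y,x')$ the weight $w_{D(y)}/Z$, and let $\Psi(t)$ be the total weight of the pairs with $\psi\ge t$. By (F1), $\Psi(t)\le1/r$.

Let each pair with $\psi\ge t>2$ divide its weight equally among the pairs $(y^i,x')$ with $i\in H(x')$. Such a flip lowers the distances to $x$ and $x'$ by one. Therefore $x$ remains the unique nearest codeword and $x'$ remains a rival. The flip moves $i$ from $H(x')$ to $F(x')$, and so lowers $\psi$ by $1+r<2$.

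Consider a receiving pair whose sets are $F'$ and $H'$, and whose value of $\psi$ is $\psi'\ge t-2$. It has at most $|F'|$ senders. Each sends $r/(|H'|+1)$ times the weight of the receiver. The receiver thus gets at most its own weight multiplied by
$$
\frac{r|F'|}{|H'|}=1-\frac{\psi'}{|H'|}\le1-\frac{t-2}{n}.
$$
Hence $\Psi(t)\le(1-\frac{t-2}n)\Psi(t-2)$. Iterating a fixed number $J$ of times from $t=\eta n$ gives
$$
\limsup_{n\to\infty}\Psi(\eta n)\le(1-\eta)^J/r.
$$
Since $J$ is arbitrary, (B.1) follows.

*b) Moving away from all the rivals:* Let $Y_s$ be the set of $y$ with a unique nearest codeword and exactly $s$ rivals. Pass to a subsequence along which $\mu(Y_s)$ converges for each $2\le s\le s_0$. If all the limits are zero, the lemma follows from Lemma 4.4. Otherwise, let $s\ge2$ be the largest index with a positive limit. By Lemmas 4.3 and 4.4, the set $\mathcal N$ of words which are tied or have more than $s$ rivals is negligible.

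For $y\in Y_s$, let $F$ and $H$ be the intersections of the sets $F(x')$ and $H(x')$, respectively, over all the rivals. Put
$$
\varphi(y)\triangleq r|F|-|H|.
$$
We claim that, for every $\eta>0$, outside a negligible subset of $Y_s$,
$$
\varphi(y)<\eta n. \tag{B.2}
$$
Let $\Theta(t)\triangleq\mu\{y\in Y_s:\varphi(y)\ge t\}$, which is at most $1/r$ by (F1). Take $t\ge\eta n/2$. Let each word counted by $\Theta(t)$ divide its weight $w_{D(y)}/Z$ equally among the words $y^i$ with $i\in F$.

Such a flip raises the distances to $x$ and to all the rivals by one, and no other codeword becomes closer than $x$. So either $y^i\in\mathcal N$, or $y^i\in Y_s$ with the same nearest codeword and the same rivals.

Every sender has $|F|\ge\eta n/2$. Thus any word receives at most $2/(r\eta)$ times its own weight, and the total weight sent into $\mathcal N$ is $o(1)$.

Consider a receiver in $Y_s$ with sets $F'$ and $H'$. Its value of $\varphi$ is $\varphi'\ge t-2$. It has at most $|H'|$ senders, and each sends $1/(r(|F'|+1))$ times the weight of the receiver. The receiver thus gets at most its own weight multiplied by
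$$
\frac{|H'|}{r|F'|}=1-\frac{\varphi'}{r|F'|}\le1-\frac{t-2}{n}.
$$
Hence $\Theta(t)\le(1-\frac{t-2}n)\Theta(t-2)+o(1)$. Iterating as in part a) proves (B.2).

*c) The two inequalities are incompatible:* Fix a small $\eta>0$. Since $Y_s$ is not negligible, for large $n$ it contains a word $y$ which satisfies (B.1), (B.2) and the two inequalities of Lemma 4.4. Fix one rival $x'$, and let $x''$ range over the other $s-1\ge1$ rivals. Then
$$
H(x')\setminus H=\bigcup_{x''}Q(x'')\setminus Q(x'),\qquad F(x')\setminus F\subseteq\bigcup_{x''}P(x'').
$$
Let $\Sigma\triangleq\sum_{x''}|Q(x'')|$. Since $|P(x'')|=|Q(x'')|+1\ge\gamma n/2$, we have
$$
\Sigma\ge\frac{\gamma n}{2}-1,\qquad |F(x')\setminus F|\le\Sigma+s.
$$
Lemma 4.4 gives $|H(x')\setminus H|\ge\Sigma-s^2\eta n$. Consequently,
$$
\begin{aligned}
2\eta n>\psi(y,x')+\varphi(y)&=|H(x')\setminus H|-r\,|F(x')\setminus F|\\
&\ge(1-r)\Big(\frac{\gamma n}{2}-1\Big)-s-s^2\eta n .
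\end{aligned}
$$
Since $r<1$ and $s\le s_0$, this is false for small $\eta$ and large $n$. Hence all the limits in part b) are zero. ∎
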